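\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sm}{\mathsf m}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ag}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[The exact radius of local constancy]{The exact radius of local constancy of certain mod $p$ Galois representations}
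\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 7$. Berger's constant $m(k,a_p)$ measures the largest disc around the weight $k$ on which the mod $p$ reduction of the crystalline representation $V_{k,a_p}$ is constant. For every $k\geq2$ and every slope $\nu(a_p)>1$ outside $\Z\cup(\frac k2+\Z)$, we decide whether this constant exists and give its exact value. For the excluded slopes we prove an upper bound in the large slope range, which is sharp at integral slopes under an explicit condition on $k$. The proof combines the mod $p$ local Langlands correspondence with estimates for the minors of a Hecke operator.
\end{abstract}
\maketitle

\section{Introduction}
Let $p\geq7$ be a prime and let $\nu$ be the valuation of $\bar\Q_p$ with $\nu(p)=1$. Given $k\geq2$ and $a_p\neq0$ of slope $v=\nu(a_p)>0$, let $V_{k,a_p}$ be the irreducible crystalline representation of $\mathrm{Gal}(\bar\Q_p/\Q_p)$ with Hodge--Tate weights $(0,k-1)$ attached in \cite{BLZ} to $X^2-a_pX+p^{k-1}$. Non-ordinary eigenforms of level prime to $p$ give rise to twists of these representations. The semisimplified reduction $\bar V_{k,a_p}$ has been computed in many ranges of weight and slope (see for instance \cite{Br03b}, \cite{BLZ}, \cite{BG09}, \cite{BL22}, \cite{BGV}).

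This article concerns the variation of $\bar V_{k,a_p}$ with $k$. \emph{Berger's constant} $m(k,a_p)$ is the least $m\geq1$ such that $\bar V_{k',a_p}\cong\bar V_{k,a_p}$ for all $k'\in k+p^{m-1}(p-1)\Z^{\geq0}$. Berger \cite{B12} proved that it exists when $k$ is large compared with $v$. It need not exist in general \cite{CGY}. Bhattacharya \cite{Bh} gave the first explicit upper bound. Ganguli and Kumar \cite{GK} extended it to
\begin{equation}\label{GKb}
m(k,a_p)\leq\lceil2v\rceil+\epsilon+1,\qquad \epsilon\in\{0,1,2\},
\end{equation}
for $k=b+c(p-1)+2>2v+2$ with $2\leq b\leq p$, $0\leq c\leq p-2$ and $c<v<\min\{\frac p2+c-\epsilon,p-1\}$, excluding $k\equiv1,3\bmod(p+1)$. They treat certain smaller slopes in \cite{GK2}.

We determine the constant itself, with no bound on the weight or on the slope. Write $h=k-1=h_0+c(p-1)$ with $1\leq h_0\leq p-1$. For real $y\geq0$ put $\ag y=\fl y+\nu(\fl y!)$, and for integers $1-c\leq i\leq h/2$ put
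\[
\lambda_i=\ag{\frac{h-2i}{p+1}}+\ag{\frac{h-2i+1}{p+1}}-\ag{\frac{h-i}{p}}+
\begin{cases}\ag{i-1}&\text{if }i\geq1\\-\ag{-i}&\text{if }i\leq0.\end{cases}
\]
We attach the following to $k$.
\begin{itemize}
\item The number $v_0(k)=\max_{1\leq i\leq c}(\lambda_0+\lambda_{-1}+\dots+\lambda_{1-i})/i$, taken to be $0$ if $c=0$. The \emph{window} of $k$ is the interval $(v_0(k),\,k-1-v_0(k))$.
\item The lower convex hull $\cP(k)$ of the points $(i,\lambda_1+\dots+\lambda_i)$ for $0\leq i\leq h/2$, and its first slope $\lambda^-(k)$.
\item The slope $\lambda(k)$ of the first edge of $\cP(k)$ that ends at some $i\not\equiv0,h\bmod(p+1)$.
\end{itemize}
A slope is $\infty$ if the edge does not exist. Since $\lambda_i=\frac{h+(p-1)i}{p+1}+O(\log k)$, the numbers $v_0(k)$, $\lambda^-(k)$ and $\lambda_1$ are all $\frac k{p+1}+O(\log k)$. We call $v$ \emph{non-critical} if $v\notin\Z\cup(\frac k2+\Z)$, and we put
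\[
v^*=\min\{v,\,k-2-v\},\qquad
t_0(k)=\begin{cases}\lceil\log_p(k-1)\rceil-1&\text{if }2v<k-2\\ \lceil\log_p(k-1)\rceil&\text{if }2v>k-2.\end{cases}
\]

\begin{thm}\label{A}
Let $v>1$ be non-critical and lie in the window of $k$. Then $\bar V_{k,a_p}\cong\ind(\omega_2^{k-1})$ and
\[
m(k,a_p)=1+\max\{t_0(k),\ \fl{v^*-\lambda(k)}\}.
\]
\end{thm}

Every other weight reduces to this case. The integer $j(c)$ below is defined in \S3 as the minimizer of an explicit function.

\begin{thm}\label{B}
Let $k\geq2$ and let $v>1$ be non-critical. Then $m(k,a_p)$ exists if and only if $v<k-1-v_0(k)$ or $j(c)\equiv c,\ c+h\bmod(p+1)$. The weights $k_1\equiv k\bmod(p-1)$ whose window contains $v$ form a finite non-empty set. Choose $k_1$ in it with $\nu(k-k_1)$ maximal. If $m(k,a_p)$ exists, then
\[
m(k,a_p)=\min\{m(k_1,a_p),\ 2+\nu(k-k_1)\}.
\]
\end{thm}

Slopes below $1$ are treated in \cite{BG09}. The next result includes critical slopes.

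\begin{thm}\label{C}
Let $v$ lie in the window of $k$, with $2v\neq k-2$, and let $t\geq t_0(k)$. If $t+1>v^*-\lambda^-(k)$, then
\begin{equation}\label{Ct}
\bar V_{k',a_p}\cong\ind(\omega_2^{k-1})\quad\text{for all }k'\in k+p^t(p-1)\Z^{\geq0}.
\end{equation}
The converse holds if $v\in\Z$, $2v<k-2$, and the first edge of $\cP(k)$ has length $l\leq3$ with $\lambda_1=\dots=\lambda_l$.
\end{thm}

\begin{cor}\label{D}
Let $k\leq p^2+1$, $k\not\equiv3\bmod(p+1)$, $v_0(k)<v<\frac{k-2}2$ and $t\geq1$. Then \eqref{Ct} holds if
\[
t\geq\fl v-\fl{\frac{k-3}{p+1}}-\fl{\frac{k-2}{p+1}}+\fl{\frac{k-2}{p}}.
\]
This condition is also necessary if $v\in\Z$, or if $v$ is non-critical and $k\not\equiv4\bmod(p+1)$. Every pair $(k,a_p)$ covered by \eqref{GKb} satisfies the hypotheses.
\end{cor}

For example, if $p=11$, $k=41$ and $v=29/4$, then \eqref{GKb} gives $m(k,a_p)\leq16$, and the true value is $5$. We do not determine $m(k,a_p)$ at every critical slope, and we do not treat $p\leq5$.

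As in \cite{Bh} and \cite{GK}, we compute reductions by eliminating Jordan--H\"older (JH) factors, but we construct no functions on the tree. An eigenvector of $U_p$ gives one system of linear relations for each Serre weight, with coefficients analytic in the weight. We find the principal minors of its matrix exactly (Proposition \ref{minors}) and estimate its Schur complements (Proposition \ref{estimate}). The surviving factor is then read off from a vertex of an explicit polygon (Theorem \ref{vertex}). In \S6 we find the largest discs on which the outcome is constant.

The polygon is a variant of the ghost polygon of Bergdall and Pollack \cite{BP}. The corank bound, the duality in Lemma \ref{dual} and the symmetry of long edges are ideas of Liu, Truong, Xiao and Zhao \cite{LTXZ1}, \cite{LTXZ2} (see \cite{W} for non-generic cases). Lemma \ref{halo} is a form of the halo estimate of Liu, Wan and Xiao \cite{LWX}. We prove the versions we need and use no ghost theorem.

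The closest recent work is that of Bhattacharya, Ghate and Vangala \cite{BGV}. For non-integral slopes smaller than the representative of $k-2\bmod(p-1)$ in $[1,p-1]$, they compute the reductions at nearby weights, with some exceptions. In that range the radius can be read off from their theorems, and it agrees with Theorem \ref{A}. Local constancy modulo prime powers is studied in \cite{T}.

\section{Background}
\subsection{The mod $p$ local Langlands correspondence}\label{LL}
Let $G=\mathrm{GL}_2(\Q_p)$, $K=\mathrm{GL}_2(\Z_p)$, $Z=\Q_p^*$ and $V_r=\mathrm{Sym}^r\bar{\mathbb F}_p^2$. We use $\omega$, $\omega_2$, $\mu_\zeta$ and $\pi(r,\zeta,\eta)=(\ind_{KZ}^GV_r)/(T-\zeta)\otimes\eta$ as in \cite[\S2.1]{GK}. The symbol $\ind(\omega_2^{(p+1)N})$ means $(\mu_{\sqrt{-1}}\oplus\mu_{-\sqrt{-1}})\otimes\omega^N$. For $0\leq r\leq p-1$, Breuil's correspondence is
\begin{align*}
LL\bigl(\ind(\omega_2^{r+1})\otimes\eta\bigr)&=\pi(r,0,\eta),\\
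LL\bigl((\mu_\zeta\omega^{r+1}\oplus\mu_{\zeta^{-1}})\otimes\eta\bigr)&=\pi(r,\zeta,\eta)^{ss}\oplus\pi(r',\zeta^{-1},\omega^{r+1}\eta)^{ss},
\end{align*}
where $r'\in[0,p-2]$ is congruent to $p-3-r$ modulo $p-1$.

Suppose $2v<k-2$, and work over a large finite extension of $\Q_p$. The representation $\Pi=(\ind_{KZ}^G\mathrm{Sym}^{k-2})/(T-a_p)$, on which $p\in Z$ acts trivially, is irreducible. It embeds densely in an irreducible admissible unitary Banach representation $\hat\Pi$. Every open bounded $G$-stable lattice $\Theta\subset\hat\Pi$ satisfies $\bar\Theta^{ss}\cong LL(\bar V_{k,a_p})$ (\cite{Br03b}, \cite{BB}, \cite{B10}). Given a JH factor $\pi$, one can choose $\Theta$ so that $\bar\Theta$ has socle $\pi$: take for its dual the image of a non-zero map from the projective envelope of $\pi^\vee$ (see \cite[\S4]{P}).

Let $I\subset K$ be the Iwahori subgroup defined by $p\mid g_{12}$, let $I_1$ be its pro-$p$ Sylow subgroup, and let $w=\left(\begin{smallmatrix}0&p\\1&0\end{smallmatrix}\right)$. By \cite{Br03a}, $\pi(r,0,\omega^N)$ is irreducible and its $I_1$-invariants are the sum of two lines exchanged by $w$. Under $K$ these lines generate $V_r\otimes\det^N$ and $V_{p-1-r}\otimes\det^{N+r}$.

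\subsection{Hecke operator $T$}
We model $\mathrm{Sym}^r$ on the space $W_r$ of polynomials of degree at most $r$, with
\begin{equation}\label{act}
(gP)(y)=(g_{12}y+g_{22})^rP\left(\frac{g_{11}y+g_{21}}{g_{12}y+g_{22}}\right).
\end{equation}
Let $\kappa_l=\left(\begin{smallmatrix}l&1\\1&0\end{smallmatrix}\right)$ for $0\leq l<p$, and let $r=k-2$. For an $I$-equivariant map $\varphi:W_r\to\Pi$ put $(U\varphi)(P)=\sum_l\kappa_l^{-1}w\varphi(w\kappa_lP)$. Let $\varphi_0(P)=[1,P]$ and $\varphi_1(P)=w\varphi_0(wP)$. The relation $T=a_p$ says $U\varphi_0=a_p\varphi_0-\varphi_1$. Also $U\varphi_1=p^{k-1}\varphi_0$, because $w^2=p$. Let $\alpha$ be the root of $X^2-a_pX+p^{k-1}$ of valuation $v$. Then $\varphi=\varphi_0-\alpha^{-1}\varphi_1$ satisfies
\begin{equation}\label{eigen}
U\varphi=\alpha\varphi.
\end{equation}
It is non-zero, since otherwise $\varphi_0(W_r)$ would be $G$-stable.

\subsection{The filtration}\label{filt}
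Let $\chi_d(g)=g_{11}^dg_{22}^{r-d}$, viewed as a character of $I/I_1$, and write $\Ind$ for induction from $I$ to $K$. Each $\Ind\chi_d$ has two distinct JH factors. Write $r+1=(p+1)N+s$ with $0\leq s\leq p$. Filtering $V_r$ by powers of the Dickson polynomial \cite{G} shows that it has the same JH factors as
\[
\Ind\chi_0\oplus\dots\oplus\Ind\chi_{N-1}\oplus(V_{s-1}\otimes{\det}^N),\qquad V_{-1}=0.
\]
If $s\geq1$, the factors of $\Ind\chi_N$ are $V_{s-1}\otimes\det^N$ and $V_{p-s}\otimes\det^{N+s-1}$.

\subsection{Theorem of Berger, Li and Zhu}
\begin{thm}[\cite{BLZ}]\label{blz}
If $v>\fl{\frac{k-2}{p-1}}$, then $\bar V_{k,a_p}\cong\ind(\omega_2^{k-1})$.
\end{thm}

\subsection{Notations and Conventions}
\begin{enumerate}
\item We fix $h_0$ and put $h_x=h_0+(p-1)x$, $r_x=h_x-1$ and $x^+=x+h_x=h_0+px$.
\item A \emph{node} is an integer $c\geq0$. It stands for the weight $h_c+1$. Its \emph{centre} is $z_c=c+h_c/2$. Consecutive centres differ by $\frac{p+1}2\geq4$.
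\item We put $R_j=\ind(\omega_2^{h_j})$ and write $i\sim j$ if $R_i\cong R_j$. This means $i\equiv j$ or $i+j\equiv h_0$ modulo $p+1$. In particular $j\sim2z_c-j$.
\item We write $[n]=\{1,\dots,n\}$ and $y_+=\max\{y,0\}$.
\end{enumerate}

\section{Some Combinatorial Lemmas}
Let $\mathcal O$ be the ring of Witt vectors of $\mathbb F_{p^2}$. For $x\in\mathcal O$ and real $u\geq0$ put
\[
\sm_c(u)=\min\{u-c,\,c^+-u\}_+,\qquad\rho_c(x)=1+\nu(x-c),\qquad\gamma_x(u)=\sum_{c\geq0}\sm_c(u)\rho_c(x),
\]
with $0\cdot\infty=0$. For a node $c$, let $\gamma_c^\flat$ be $\gamma_c$ without the term of index $c$. Put $s_0=1$ and $s_i=\prod_c(p(X-c))^{\sm_c(i)-\sm_c(i-1)}$, so that $\nu(s_i(x))=\gamma_x(i)-\gamma_x(i-1)$. The zeros of $s_i$ are the nodes with $c<i\leq z_c$, and its poles are those with $z_c+1\leq i\leq c^+$. All are simple, and
\begin{equation}\label{deg}
\deg s_i=\fl{\frac{h_i}{p+1}}+\fl{\frac{h_i+1}{p+1}}-\fl{\frac{h_i}p}.
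\end{equation}

We say that $i$ \emph{beats} $j$ at $x$ if $\gamma_x(i)-vi<\gamma_x(j)-vj$. A \emph{minimizer} is an integer $j\geq0$ that no integer beats. When it is unique we denote it by $j(x)$. Since $\gamma_x(j)\geq\sum_{i\leq j}\deg s_i$, the set of minimizers is bounded independently of $x$ and is locally constant in $x$. If $x$ is not a node, $\cN_x$ denotes the lower convex hull of the points $(j,\gamma_x(j))$, $j\in\Z^{\geq0}$. Edges are maximal segments, and we name points by their abscissae.

The slope of $\gamma_x$ jumps by
\[
q_i(x)=1+\nu(x-i)+\nu(x^+-i)
\]
at each integer $i$, and by $-2\rho_c(x)$ at each $z_c$. Fix $c$, and subtract from $\gamma_x$ the linear function that makes its two slopes at $z_c$ opposite. Take a unit interval with integral ends whose midpoint is at distance $\ell>0$ from $z_c$. Across it, moving away from $z_c$, the resulting function increases by the \emph{outward slope}
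\begin{equation}\label{out}
-\rho_c(x)+\ell+{\sum}'(q_i(x)-1)-2{\sum}'\rho_{c'}(x).
\end{equation}
The sums run over the integers, and over the other centres, from $z_c$ to the midpoint; terms at either end are halved. For $\gamma_c^\flat$ on $[c,c^+]$ the same formula holds with $x=c$ and without the first term. Since $2\ag M\leq7M/3$, if $\rho_{c'}(x)\leq1+\nu(c-c')$ for the centres involved, then
\begin{equation}\label{Delta}
\ell-2{\sum}'\rho_{c'}(x)\geq\Delta(\ell):=\ell-\tfrac73\fl{\ell/4}.
\end{equation}
Note that $\Delta(\ell)\geq\min\{\ell,5/3\}$ and $\Delta(\ell)\geq5\ell/12$.

\begin{lemma}\label{dual}
Let $k=h_c+1$. On $[c,c^+]$ the function $\gamma_c^\flat(u)-r_cu/2$ is symmetric about $z_c$. The increase of $\gamma_c^\flat$ across $[c+i-1,c+i]$ is $\lambda_i$. Across $[c^++i,c^++i+1]$ it is $h_c-\lambda_{-i}$ for $0\leq i<c$, and it is $h_c$ if $i=c=0$.
\end{lemma}
\begin{proof}
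The jumps of $\gamma_c^\flat$ in $(0,2z_c)$ are symmetric about $z_c$, except that the jump at $c^+$ exceeds the one at $c$ by $1$. The mean of the two slopes at $z_c$ is
\[
\sum_{0<i\leq h_c/2}(1+\nu(i))-\sum_{0<pi\leq h_c/2}\nu(pi)=r_c/2,
\]
where terms at $h_c/2$ are halved. The value $\lambda_i$, and the last assertion, come from summing $\pm\rho_{c'}(c)$ over the zeros and poles $c'\neq c$ of the relevant $s_i$.
\end{proof}

If an edge of $\cN_x$ has centres in its interior, choose one, $z=z_c$, with $\rho=\rho_c(x)$ maximal. We call $z$ \emph{its centre} and $\rho$ its \emph{depth}. An integer $i$ is \emph{heavy} for this edge if $\nu(c-i)\geq\rho-1$ or $\nu(c^+-i)\geq\rho-1$.

\begin{lemma}\label{edge}
An edge $[a,b]$ has a centre if $b-a\geq2$ or $a\sim b$. An edge with a centre is of one of the following types:
\begin{enumerate}
\item[(A)] $a+b=2z$, and no integer in $(a,b)$ is heavy;
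\item[(B)] $[a,b]=[z-1,z+1]$, and $z$ is heavy;
\item[(C)] $z\pm\frac12$ are heavy integers, $[a,b]\subset[z-\frac32,z+\frac32]$, and every integer of $[a,b]$ lies on $\cN_x$.
\end{enumerate}
It lies within $\min\{\frac32p^{\rho-1},\frac{12}5\rho+\frac12\}$ of $z$, and $b\leq c^+$. In type \textup{(B)}, $z$ lies off $\cN_x$ only if $\nu(x-z)=\nu(x^+-z)=\rho-1$. An edge of non-integral slope has $a\sim b$, and its slope is critical.
\end{lemma}
\begin{proof}
The first claim holds because $q_i\geq1$, and because $a\sim a+1$ only if $a+\frac12$ is a centre. The heavy integers are symmetric about $z$. Let $\ell_0\leq p^{\rho-1}/2$ be the distance from $z$ to the nearest one, and let $E$ be the normalized function used in \eqref{out}. At distance less than $\ell_0$ from $z$, the other jumps of $E$ are those of $\gamma_c^\flat$. So $E$ is symmetric on $[z-\ell_0,z+\ell_0]$. By \eqref{out} and \eqref{Delta}, the unit intervals of $[a,b]$ outside this interval have outward slope at least $\Delta(\ell)-1$. This is $0$ for $\ell=1$ and positive for $\ell>1$.

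Let $\varsigma$ be the slope of the edge for $E$. The first unit interval of $[a,b]$ has slope at least $\varsigma$, and the last has slope at most $\varsigma$. If $\ell_0=\frac12$, this forces $\varsigma=0$ and gives (C). Otherwise $E$ is symmetric up to distance $\ell_1=\max\{\ell_0,1\}$. Suppose $\varsigma\geq0$, the other case being symmetric. Then $a\geq z-\ell_1$, so $E(2z-a)=E(a)$. Hence $\varsigma=0$ and $2z-a\leq b$. In the same way $2z-b\geq a$, and we have (A) or (B).

In type (A) the first unit interval has outward slope at most $0$, so $\Delta(b-z-\frac12)\leq\rho$. This completes the size bound. The integer $c^+\neq z$ is heavy and has $q_{c^+}>\rho$, so it is not interior. In type (B), $z$ is off $\cN_x$ exactly when $q_z<2\rho$. Finally, the slope is that of the chord over $[z-\frac12,z+\frac12]$ if $k$ is even, and over $[z-1,z+1]$ if $k$ is odd.
\end{proof}

In particular, if $v$ is non-critical, then $j(x)$ is defined for all $x$.

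\begin{lemma}\label{tile}
Suppose that some consecutive edges all have centres, and let $z$ be the centre of one of maximal depth $\rho$. Then they lie at distance less than $\frac{p+1}4p^{\rho-1}$ from $z$, and less than $\frac{p+1}4p^{\rho-2}$ if $\rho\geq3$.
\end{lemma}
\begin{proof}
An edge of depth $\rho'\leq\rho$ has its centre in $z+\frac{p+1}2p^{\rho'-1}\Z$. For $n\geq\rho'$, the points $z\pm\frac{p+1}4p^{n-1}$ are at distance at least $2p^{\rho'-1}$ from this set, so they are not on the edge. Take $n=\rho$. If $\rho\geq3$ we may take $n=\rho-1$, because $2p^{\rho-2}>\frac{12}5\rho+\frac12$.
\end{proof}

A \emph{generic point} of the disc $\cB=c+p^t\Z_p$ is $\xi=c+p^t\zeta$, where $\zeta\in\mathcal O$ does not reduce into $\mathbb F_p$. For $x\in\cB$ we have
\begin{equation}\label{gen}
\gamma_x(u)\geq\gamma_\xi(u),\text{ with equality unless }c'<u<c'^+\text{ for a node }c'\equiv x\bmod p^{t+1}.
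\end{equation}
All depths at $\xi$ are at most $t+1$, so Lemma \ref{edge} gives the following.

\begin{lemma}\label{on}
For a node $c'\in\cB$, the point $c'^+$ lies on $\cN_\xi$. So does $c'$, unless it is the centre of a node of $\cB$ and of an edge of type \textup{(B)}.\qed
\end{lemma}

\begin{lemma}\label{window}
Let $k=h_c+1$. Then $0\leq v_0(k)\leq\ag c\leq\frac{pc}{p-1}$. At $x=c$, the integer $c$ beats all smaller ones if and only if $v>v_0(k)$, and $c^+$ beats all larger ones if and only if $v<h_c-v_0(k)$.
\end{lemma}
\begin{proof}
For $i\leq c$ we have $\nu(s_i(c))\leq\sum_{c'<c}\rho_{c'}(c)=\ag c$. By Lemma \ref{dual} it remains to show that $i_0=c^++\max\{c,1\}$ lies on $\cN_\xi$, for $\xi$ generic in a small disc around $c$. If not, $i_0$ is interior to an edge of type (A) or (B) with centre $z_{c'}$, where $c'\neq c$. Put $u=c'-2c$. The integer $i=2z_c+u$ is heavy, because $c'^+-i=(p-1)(c'-c)$. Since $2(z_{c'}-i)=(p-1)u-h_0$, it lies weakly between $z_{c'}$ and $i_0$. So the edge has type (B) and $i_0=i=z_{c'}$. This forces $c=0$, $c'=1$ and $i=p$. But then $\nu(\xi-i)=1\neq\rho-1$, against Lemma \ref{edge}.
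\end{proof}

\section{Towards elimination of JH factors}
\subsection{A matrix for each Serre weight}
Fix $\sigma=V_a\otimes\det^b$ with $0\leq a\leq p-1$ and $a+2b\equiv r_0\bmod(p-1)$. It occurs in $\Ind\chi_d$ exactly when $d\equiv b$ or $a+b\bmod(p-1)$. Let $d_1<d_2<\cdots$ be the integers $d\geq0$ of this kind. For a node $c$, let $N_c$ be the number of $d_i\leq r_c$, and let $n_c$ be the multiplicity of $\sigma$ in $V_{r_c}$. Define $\iota(n)$ by
\[
h_{\iota(n)}=(p+1)d_n+\begin{cases}a+1&\text{if }d_n\equiv b\\2p-a-1&\text{otherwise.}\end{cases}
\]
By \S\ref{filt} we have $n_j+n_{2z_c-j}=N_c$. Moreover $n_j$ is non-decreasing and reaches the value $n$ at $j=\iota(n)$, with one exception: if $a=0$, it falls back to $n-1$ at $\iota(n)+1$ and returns to $n$ at $\iota(n)+2$. We call $j$ \emph{admissible} for $\sigma$ unless $a=0$ and $j\in\{\iota(n),\iota(n)+1\}$ for some $n$. Put
\[
\mu_n(c)=\min\{n-n_c,\,N_c-n_c-n\}_+,\qquad g_n=\prod_c(p(X-c))^{\mu_n(c)}.
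\]
Comparing exponents gives $g_{n_j}=\prod_{1\leq i\leq j}s_i^{n_i-n_{i-1}}$ for admissible $j$. Thus, with $i=\iota(n)$,
\begin{equation}\label{ratio}
g_n/g_{n-1}=s_i\ \text{ if }a>0,\qquad g_n/g_{n-1}=s_is_{i+2}/s_{i+1}\ \text{ if }a=0.
\end{equation}

\begin{lemma}\label{degree}
We have $\deg g_n\leq1+\sum_{i\leq n}(d_i-\fl{d_i/p})$. If $j$ is admissible and $n=n_j$, then
\[
\deg(g_n/g_{n-1})\leq\deg s_j,\qquad\deg s_{j+1}\leq\deg(g_{n+1}/g_n).
\]
For an integral centre $z$, the first inequality is strict if $\iota(n)=z+1<j$, and the second is strict if $\iota(n+1)=z>j+1$.
\end{lemma}
\begin{proof}
Compute $\epsilon_n=\deg(g_n/g_{n-1})-d_n+\fl{d_n/p}$ from \eqref{deg} and \eqref{ratio}. If $a=p-1$, it is $0$. If $a=0$, it is $1$ when $p\mid d_n$, it is $-1$ when $p\mid d_n+1$, and otherwise it is $0$. If $0<a<p-1$, then $\epsilon_n=-\epsilon_{n+1}=1+\fl{d_n/p}-\fl{d_{n+1}/p}$ when $d_n\not\equiv b$, and $\epsilon_1=0$ when $d_1\equiv b$. So the partial sums are $0$ or $1$.

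By \eqref{deg}, $\deg s_i$ can decrease only from $s_z$ to $s_{z+1}$ at an integral centre $z$, and only by $1$. It increases strictly at the steps just before and after. The numbers $z,z+1$ are values of $\iota$ either both or neither. The remaining claims follow.
\end{proof}

Let $\Lambda=\Z_p[[K]]$ and let $e_\sigma\in\Lambda$ be a primitive idempotent belonging to $\sigma$. The right $\Z_p[[I]]$-module $e_\sigma\Lambda$ is projective. It has a $\Z_p[[I_1]]$-basis $(m_d)$, indexed by the classes of the $d_i$ modulo $p-1$, where the Teichm\"uller torus acts on $m_d$ through $\chi_d$. If $\bar u$ is a mod $p$ eigenvector of $I$ with character $\chi_d$, then
\begin{equation}\label{JH}
m_d\bar u=0\iff\sigma\text{ is not a JH factor of }\langle K\bar u\rangle.
\end{equation}
Write $m_d\kappa_l^{-1}=\sum_{d'}m_{d'}\eta_{d',d,l}$ with $\eta_{d',d,l}\in\Z_p[[I]]$. Use \eqref{act} with $r=r_X$, where $u^{r_X}=u^{r_0}\exp(X\log u^{p-1})$, and define
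\[
H_{ii'}(X)=\text{the coefficient of }y^{d_i}\text{ in }\sum_lw\,\eta_{r_0-d_i,d_{i'},l}\,\kappa_l\,y^{d_{i'}}.
\]
This is analytic over $\Q_p$ for $\nu(pX)>\frac1{p-1}$. The operator applied to $y^{d_{i'}}$ is a $\Z_p$-valued measure on the set $\mathcal M$ of integral matrices with $p\mid g_{11},g_{12}$ and $p\nmid g_{22}$. It depends only on the classes of $d_i$ and $d_{i'}$. For $k=h_c+1$, multiplying \eqref{eigen} by $m_{d_{i'}}$ gives
\begin{equation}\label{rel}
\alpha\,m_{d_{i'}}\varphi(y^{d_{i'}})=\sum_{i\leq N_c}H_{ii'}(c)\,m_{r_0-d_i}w\varphi(y^{d_i})\qquad(i'\leq N_c).
\end{equation}
From now on we write $H$ in the basis $p^{d/2}y^d$. It has two further properties.

\smallskip\noindent\textbf{(H1)} \emph{At a node $c$ we have $H_{ii'}(c)=0$ for $i'\leq N_c<i$. Let $J$ be the antidiagonal $N_c\times N_c$ matrix of ones. On the first $N_c$ indices, $H(c)+p^{r_c/2}J$ has rank at most $n_c$.}

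Indeed, this block is $p^{r_c/2}J$ times the matrix of $m\otimes P\mapsto\sum_lm\kappa_l^{-1}\otimes\kappa_lP$ on $e_\sigma\Lambda\otimes_IW_{r_c}$. Adding the identity to this map gives the trace from $I$ to $K$. The trace factors through $e_\sigma W_{r_c}$, which has dimension $n_c$.

\smallskip\noindent\textbf{(H2)} \emph{The matrix $H^*$ defined by $\binom{r_X}{d_i}H^*_{i'i}=\binom{r_X}{d_{i'}}H_{ii'}$ is also given by measures on $\mathcal M$, and satisfies \textup{(H1)}.}

This follows from $\sum_d\binom{r_X}d(py')^d\,g(y^d)=(pg_{11}yy'+pg_{21}y'+g_{12}y+g_{22})^{r_X}$, because exchanging $g_{12}$ and $pg_{21}$ preserves $\mathcal M$. Every estimate below therefore holds for $H^*$ as well.

\smallskip
For $\frac1{p-1}<\beta\leq1$ let $\nu^\beta$ be the Gauss valuation of the disc $\nu(pX)\geq\beta$. Let $\cI,\cJ$ be sets of $m$ indices, each with at most one element outside $[m]$. Put $\ex\cI=\sum_{\cI}d_i-\sum_{[m]}d_i$. Let $\tau_{\cI\cJ}$ be the corresponding minor of $H$ \emph{in the basis $y^d/d!$}, and let $\tau_m=\tau_{[m][m]}$.

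\begin{lemma}\label{halo}
We have $\nu^1(\tau_{\cI\cJ}/g_m)\geq\ex\cI-\lceil\frac{\ex\cJ}{p-1}\rceil-1$. If $\ex\cJ<p-1$ and $\tau_{\cI\cJ}/g_m$ has at most a simple pole at a single node $c$, then
\[
\tau_{\cI\cJ}/g_m\in\frac{\Z_p}{p(X-c)}+\Z_p+p\Z_p\langle X\rangle.
\]
\end{lemma}
\begin{proof}
Give power series in $y$ the valuation $\min_i(\nu^\beta(P^{(i)}(0))-\beta i)$. It is superadditive on products, and non-negative on $\Z_p[[py]]$ and on $(g_{12}y+g_{22})^{r_X}$ for $g\in\mathcal M$. The coefficient of $y^i/i!$ in $\binom yl$ is that of $Y^l$ in $\log(1+Y)^i$, so it has valuation at least $-\frac{l-i}{p-1}$.

Let $\phi\in\Z_p[[py]]$ and $l'=\fl{l/p}$. Collecting the factors divisible by $p$ gives $\binom\phi l\in\binom\psi{l'}\Z_p[[py]]$ with $\psi\in\Z_p+y\Z_p[[py]]$. By Vandermonde's identity and the coefficient bound, $\binom\psi{l'}$ has valuation at least $-\beta l'$. Hence the $i$-th derivative of $g\binom yl$ at $0$ has $\nu^\beta\geq\beta(i-\fl{l/p})$.

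The same holds for $P_l=\frac1{p-1}\sum_{\zeta^{p-1}=1}\zeta^{-l}\binom{\zeta y}l$. Also $y^d/d!$ is a combination of the $P_l$ with $l\leq d$ and $l\equiv d\bmod(p-1)$, with coefficients of valuation at least $-\frac{d-l}{p-1}$. Expand the columns of the minor in this way. A resulting column set of excess $E$ has at most one element outside $[m]$, and $E\equiv\ex\cJ\bmod(p-1)$. By Lemma \ref{degree}, its contribution divided by $g_m$ has
\[
\nu^\beta\geq\beta(\ex\cI-1-\lceil E/p\rceil)-\frac{\ex\cJ-E}{p-1}.
\]
This gives the first claim. If $\ex\cJ<p-1$, it gives $\nu^\beta(\tau_{\cI\cJ}/g_m)\geq-2\beta$. Letting $\beta\to\frac1{p-1}$, the coefficient of $(p(X-c))^i$ has valuation at least $-\frac{i+2}{p-1}$. It lies in $\Q_p$, so the second claim follows.
\end{proof}

\begin{prop}\label{minors}
For all $n$ we have $\tau_n/g_n\in\Z_p^*+p\Z_p\langle X\rangle$.
\end{prop}
\begin{proof}
By (H1), the upper left $n\times n$ block of $H(c)$ has corank at least $\mu_n(c)$. So $g_n$ divides $\tau_n$, and $\tau_n/g_n\in\Z_p+p\Z_p\langle X\rangle$ by Lemma \ref{halo}. Fix $M\geq1$ and take $x\in\Z_p$ with $h_x=M$. For each $\sigma$ let $n$ be the number of $d_i<M$. It suffices to prove $\sum_\sigma\dim\sigma\cdot\nu(\tau_n(x))\leq\sum_\sigma\dim\sigma\cdot\nu(g_n(x))$.

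Let $u_0\in[1,p-1]$ be congruent to $h_0-M$, and let $\psi(g)=[g_{22}]^{u_0}$. At $x$ the action \eqref{act} preserves $\psi\otimes W_{M-1}$. As $\Lambda\cong\bigoplus_\sigma(e_\sigma\Lambda)^{\dim\sigma}$, the left side equals $(p+1)\binom M2+M\nu(\det S_\psi)$. Here $S_\psi$ is the intertwining operator $m\otimes1\mapsto\sum_lm\kappa_l^{-1}\otimes1$ from $\Ind\psi$ to its Weyl conjugate. If $\psi=1$, then $\det S_\psi=\pm p$. Otherwise the composite of the two intertwiners is $\pm p$, and the image of $S_\psi$ modulo $p$ is $V_{u_0}$. In both cases $\nu(\det S_\psi)=p-u_0$.

The sums of $n$, $n_c$, $N_c$ weighted by $\dim\sigma$ are $(p+1)M$, $h_c$, $(p+1)h_c$. For a given $c$, the minimum defining $\mu_n(c)$ is attained on the same side for all $\sigma$. Writing $h_c=M+u$, the right side is therefore at least
\[
\sum_{u>0,\ u\equiv u_0}\bigl((pM-u)_+-(p+1)(M-u)_++(M-pu)_+\bigr)(1+\nu(u)).
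\]
Substituting $u\mapsto pu$ gives
\begin{align*}
\textstyle\sum(pM-u)_+\nu(u)&=\textstyle p\sum(M-u)_+(1+\nu(u)),\\
\textstyle\sum(M-u)_+\nu(u)&=\textstyle\sum(M-pu)_+(1+\nu(u)).
\end{align*}
So the sum equals $\sum\bigl((pM-u)_+-(M-u)_+\bigr)=(p+1)\binom M2+M(p-u_0)$.
\end{proof}

\subsection{Schur complements}
Fix an admissible $j$ and put $n=n_j$. Write $H=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with $A$ of size $n$, let $S=D-CA^{-1}B$, and put
\[
\sA=s_jA^{-1},\qquad\sB=A^{-1}B,\qquad\sC=CA^{-1},\qquad\sD=S/s_{j+1}.
\]
We work on the closed unit disc. The corank of $A(c)$ equals the order of vanishing of $\det A$. So $A^{-1}$ has only simple poles, at nodes with $c<j<c^+$. Call a node \emph{upper} if $c\leq j<z_c$, and \emph{lower} if $z_c<j\leq c^+$. Then $\sD$ has poles only at upper nodes, and $\sA$ only at lower nodes.

Let $c$ be upper, so that $2n\leq N_c$. Extend $J$ by $-p^{-r_c/2}H(c)$ in the columns beyond $N_c$, and by zero elsewhere. Take a rational function $\phi$ with $\phi(c)=p^{r_c/2}$, and put $\theta^-=\phi/s_j$ and $\theta^+=\phi/s_{j+1}$. The matrix $H+\phi J$ has upper left block $A$, and has rank $n_c$ at $c$. Its minors of size $n$ and $n+1$ thus vanish at $c$ to order at least $n-n_c$ and $n+1-n_c$. Consequently
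\begin{equation}\label{up}
\sB+\theta^-\sA J,\qquad\hat\sC:=\sC+\theta^-J\sA,\qquad\sD+\theta^+(J-J\sB-\hat\sC J)
\end{equation}
are regular at $c$. Each $J$ stands for the appropriate block.

Let $c$ be lower, so that $2n\geq N_c$. Extend $J$ by zero, take $\phi(c)=p^{-r_c/2}$, and put $\theta^-=\phi s_j$ and $\theta^+=\phi s_{j+1}$. The inverse of the $N_c\times N_c$ block of $H(c)$ differs from $-p^{-r_c/2}J$ by a matrix of rank at most $n_c$. Apply the same argument to the inverse and its lower right block. It shows that
\begin{equation}\label{low}
\sB-\theta^+J\sD,\qquad\hat\sC:=\sC-\theta^+\sD J,\qquad\sA+\theta^-(J+\sB J+J\hat\sC)
\end{equation}
are regular at $c$ in the indices up to $N_c$. The first matrix is regular in all columns. Indeed, by (H1) and a dimension count, $\ker A(c)$ is supported on $[N_c-n]$, and $C(c)=-p^{r_c/2}J$ on it. The residue of $\sB$ lies in this kernel, so $\operatorname{Res}S=p^{r_c/2}J\operatorname{Res}\sB$.

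Let $F$ be an entry of one of the four matrices, in position $(i,i')$. Its \emph{span} is the set of integers $l$ with $\min\{d_i,d_{i'}\}<l\leq\max\{d_i,d_{i'}\}$. With products over the span, put
\[
F^\circ=F\Big/\prod l\quad\text{if }i\leq i',\qquad F^\circ=F\Big/\prod(h_X-l)\quad\text{if }i>i'.
\]
By (H2), $F^\circ$ is unchanged if we transpose the position and replace $H$ by $H^*$. So it suffices to estimate entries with $i\leq i'$. For these, the following table defines the \emph{size} $L$, and gives a necessary condition for a pole at $c$, read off from \eqref{up} and \eqref{low}.
\begin{equation}\label{poles}
\begin{array}{c|c|c}
&L&\text{poles}\\\hline
\sA&2d_n-d_i-d_{i'}&d_i+d_{i'}\leq r_c<2d_n+2p\\
\sB&d_{i'}-d_i&d_i+d_{n+1}\leq r_c\leq d_{i'}+d_n\\
\sD&d_i+d_{i'}-2d_{n+1}&2d_{n+1}-2p<r_c\leq d_i+d_{i'}
\end{array}
\end{equation}

\begin{lemma}\label{base}
We have $\nu^1(F^\circ)\geq\frac L3-\frac{11}6$. Moreover $\nu^1(F^\circ)\geq\frac12$ for $\sB$, and $\nu^1(F^\circ)\geq0$ for $\sA$ and $\sD$, with the following exceptions.
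\begin{enumerate}
\item[(E1)] The entry $\sB_{n,n+1}$, if $L\leq2$ and $j$ is within $\frac{L-1}2$ of a centre. The bound is $\frac L2-1$.
\item[(E2)] For $a=p-2$, the entry $\sD_{n+1,n+2}$ if $j+1$ is a centre, and $\sA_{n-1,n}$ if $j-1$ is a centre. The bound is $-\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Cramer's rule, Proposition \ref{minors} and Lemma \ref{degree}, $F^\circ$ is $p^{(d_{i'}-d_i)/2}\tau_{\cI\cJ}/g_m$ times a function with $\nu^1\geq0$. Here $m$ is $n-1$, $n$ or $n+1$, while $\ex\cI+\ex\cJ=L$ and $\ex\cJ-\ex\cI=d_{i'}-d_i$. Lemma \ref{halo} gives $\nu^1(F^\circ)\geq\frac L2-\lceil\frac L6\rceil-1$. This proves the first claim, and the second for $L\geq5$. The case $L=0$ is clear.

If $0<L\leq4$, then $\cJ=[m-1]\cup\{m+1\}$, and $\cI$ is $\cJ$ or $[m]$. If $\cI=\cJ$, then (H1) shows that $g_m$ divides $\tau_{\cJ\cJ}$. Hence
\begin{equation}\label{JJ}
\tau_{\cJ\cJ}/\tau_m\in\Z_p+p\Z_p\langle X\rangle.
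\end{equation}
If $\cI=[m]$, the only possible pole of $\tau_{\cI\cJ}/g_m$ is a simple one, at the node with $r_c=d_m+d_{m+1}$. So $\nu^1(F^\circ)\geq\frac L2-1$, and only $L\leq2$ remains.

Suppose $d_m\equiv b$. Then $z_c-\iota(m)=\frac{L+1}2$. By (H1), the residue of $\tau_{\cI\cJ}/\tau_m$, taken in the basis $p^{d/2}y^d$, is $\pm p^{r_c/2}$ times that of $\tau_{m-1}/\tau_m$. In the coordinate $p(X-c)$, its valuation is the outward slope of $\gamma_c^\flat$ on $[\iota(m)-1,\iota(m)]$. By \eqref{out} this is at least $\frac L2+1+\sum\nu(l)$, summed over the span. Hence $\nu^1(F^\circ)\geq\frac L2$.

Suppose $d_m\not\equiv b$. Then $a=p-1-L$ and $z_c-\iota(m)=\frac{L-1}2$. The strict inequalities in Lemma \ref{degree} leave only (E1) and (E2).
\end{proof}

Now let $x\in\Z_p$ not be a node, and suppose that $j=j(x)$. Then $\delta^-=v-\nu(s_j(x))$ and $\delta^+=\nu(s_{j+1}(x))-v$ are positive. For $e\geq0$ let $\nu_e$ be the Gauss valuation of the disc $\nu(X-x)\geq e$, so that $\nu_0=\nu^1$. Write $\nu^{[e]}(l)=\min\{e+1,\nu(l)\}$, and put
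\[
\val_e(F)=\nu_e(F^\circ)+\sum_{l\in\text{span}}b_e(l)\in\tfrac12\Z\cup\{\infty\},\qquad b_e(l)=\tfrac12\bigl(\nu^{[e]}(l)+\nu^{[e]}(h_x-l)\bigr).
\]
Inequalities for matrices are meant entry by entry.

\begin{prop}\label{estimate}
For all $e\geq0$ we have
\[
\val_e(\sA)>-\delta^-,\qquad\val_e(\sD)>-\delta^+,\qquad\val_e(\sB),\ \val_e(\sC)\geq\tfrac12,
\]
except that if $j$ is a centre and $a=p-2$, the bound for $\sB_{n,n+1}$ and $\sC_{n+1,n}$ is $0$.
\end{prop}
\begin{proof}
For an upper node with $z_c\geq j+1$, let $\pi_c$ be the outward slope of $\gamma_c^\flat$ on $[j,j+1]$. For a lower node with $z_c\leq j-1$, use $[j-1,j]$ instead. Let $\delta_e^+$ (resp.\ $\delta_e^-$) be the maximum of $0$ and the numbers $\min\{e+1,\rho_c(x)\}-\pi_c$ over these upper (resp.\ lower) nodes. We prove the proposition by induction on $e$, together with $\val_e(\sA)\geq-\delta_e^-$ and $\val_e(\sD)\geq-\delta_e^+$.

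We first record two consequences of $j=j(x)$. For $l=c^+-i$ we have $l\equiv x^+-i$ and $h_x-l\equiv i-x$ modulo $p(x-c)$. Also $x+x^+-2z_c=(p+1)(x-c)$. Computing the second difference of $\gamma_x$ at $i=j$ and at $i=z_c$ respectively gives:
\begin{enumerate}
\item[(V1)] If $|j-z_c|\leq\frac12$ and $l=c^+-j$, then $\max\{\nu(l),\nu(h_x-l)\}\geq\rho_c(x)$.
\item[(V2)] If $z_c=j\pm1$, $l=h_c/2$ and $\max\{\nu(l),\nu(h_x-l)\}<\rho_c(x)$, then $\delta^\pm>\frac12$.
\end{enumerate}
The case $e=0$ now follows from Lemma \ref{base}. In (E1) we have $b_0(l)\geq\frac12$ by (V1). In (E2), either $b_0(l)\geq\frac12$, or else $\pi_c=\frac12$ and (V2) applies.

Assume the bounds for $e$, and put $\cB=x+p^{e+1}\Z_p$. Define $\val'$ like $\val_e$, but with $\nu_{e+1}$ in place of $\nu_e$; thus $\val'\leq\val_{e+1}$. If $F^\circ$ has no pole in $\cB$, then $\val'(F)\geq\val_e(F)$ by the maximum principle. If it has exactly one, it suffices for the same reason to bound $\val'$ of its principal part.

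So let $c\in\cB$ be a pole of $F^\circ$, of order $o\leq2$, and let $i\leq i'$. We treat all entries of $\sB$, and hence of $\sC$, before those of $\sA$ and $\sD$. By \eqref{poles}, the poles lie among $u+1$ consecutive nodes, where $u=\lfloor\frac{L+2p}{p-1}\rfloor$. Clearing denominators gives
\begin{equation}\label{crude}
\nu_{e+1}(F^\circ)\geq\nu_0(F^\circ)-2\nu(u!)-o(e+1).
\end{equation}
Here $\nu(u!)=0$ if $L<28$, while $\nu_0(F^\circ)-2\nu(u!)\geq(5L-47)/18>5$ if $L\geq28$.

\textbf{Case (i)} $2L+2p\geq(p-1)p^{e+1}$.

Then $L\geq3\cdot7^{e+1}-7$, and \eqref{crude} with Lemma \ref{base} gives $\val'(F)\geq\frac12$.

\textbf{Case (ii)} Call $\{l:\ l\text{ and }h_c-l\text{ are in the span}\}$ the \emph{core} of $F$. Suppose that it contains an $l$ with $\max\{\nu(l),\nu(h_x-l)\}\geq e+2$.

A non-empty core forces $o=1$, by \eqref{up} and \eqref{low}. The elements $l$ and $h_c-l$ contribute at least $e+1$ to $\sum b_e$, and at least $e+\frac32$ to $\sum b_{e+1}$. By \eqref{crude}, $\val'(F)$ satisfies the second bound of Lemma \ref{base}, and $\val_{e+1}(F)$ exceeds that bound by at least $\frac12$. This suffices. By (V1), this case includes every entry of $\sB$ with a pole at $c$ when $|j-z_c|\leq\frac12$.

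\textbf{Case (iii)} Neither of the above holds.

We take $c$ upper. For a lower node, use \eqref{low} in place of \eqref{up}, reverse the order of the indices, and exchange $\sA$ with $\sD$ and $+$ with $-$.

If $z_c=j+\frac12$, choose $\phi$ so that $\theta^+$ is constant. It is a unit by Lemma \ref{dual}. Then $F$ belongs to $\sD$, and its principal part is that of $\theta^+J\sB$. If $z_c\geq j+1$, choose $\phi$ so that $\theta^+$ is a constant multiple of $(X-c)^{-1}$. In both situations, \eqref{poles} shows that every pole $c'$ of $\theta^\pm$, or of an entry in the formula \eqref{up} for $F$, has $|r_{c'}-r_c|\leq2L+2p$. So $c$ is their only pole in $\cB$. In particular, the entries of $\sA$ that occur satisfy $\val'\geq\val_e$.

\emph{Step 1: the scalars.} Let $z_c\geq j+1$ and $\vartheta^\pm=\nu_{e+1}(\theta^\pm)$. Then
\[
\vartheta^+=\pi_c-(e+2)\geq-\delta_{e+1}^+,\qquad\vartheta^-=\vartheta^++\nu_{e+1}(s_{j+1}/s_j).
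\]
We claim that
\begin{equation}\label{scal}
\vartheta^-+\val_e(\sA)\geq\tfrac12,\qquad\text{and}\qquad\vartheta^+>-\delta^+\ \text{ or }\ \bigl(z_c=j+1\text{ and }\vartheta^+\geq-\tfrac12\bigr).
\end{equation}
Call an integer \emph{close} if it is congruent to $c$ or $c^+$ modulo $p^{e+1}$.

If no integer of $(j,z_c]$ is close, then $\gamma_x$ and $\gamma_c^\flat+\rho_c(x)\sm_c$ have the same jumps on $(j,2z_c-j)$. The chord over this interval then has slope $\nu(s_{j+1}(x))+\pi_c-\rho_c(x)$. This slope exceeds $v$, so $\vartheta^+>-\delta^+$. If $j$ is not close either, then $\vartheta^-=\vartheta^++\delta^++\delta^->\delta^-$.

If some integer of $(j,z_c]$ is close, then \eqref{out} gives $\vartheta^+\geq\Delta(z_c-j-\frac12)-1$. This proves the second half of \eqref{scal}.

If some integer of $[j,z_c]$ is close, then likewise $\vartheta^-\geq\Delta(z_c-j+\frac12)-1>0$. Let $c'=c-M$ be a lower node with $z_{c'}\leq j-1$. The sum $\vartheta^-+\pi_{c'}$ counts each jump between $z_{c'}$ and $z_c$ once, so
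\[
\vartheta^-+\pi_{c'}\geq4M-1-\tfrac73(M-1)>1+\nu(M)\geq\min\{e+1,\rho_{c'}(x)\}.
\]
Hence $\vartheta^->\delta_e^-$, and \eqref{scal} is proved.

\emph{Step 2: products.} Put $\Omega_d=\frac12\sum_{1\leq l\leq d}(\nu^{[e]}(h_c-l)-\nu^{[e]}(l))$. For an entry $F'$ in position $(i_1,i_2)$ put $\|F'\|=\nu_{e+1}(F')+\Omega_{d_{i_2}}-\Omega_{d_{i_1}}$. This valuation is compatible with matrix products. Below the diagonal $\|F'\|=\val'(F')$. On or above it,
\[
\|F'\|=\val'(F')+\sum_{l\in\text{span}}(\nu(l)-e-1)_+.
\]
The antidiagonal entries of $J$ have $\|\cdot\|=0$, since $\Omega_d=\Omega_{r_c-d}$.

The entries of $J$ in columns beyond $N_c$ have $\|\cdot\|\geq\frac12$. To see this, factor $g\in\mathcal M$ as upper unipotent times diagonal times lower unipotent. At $X=c$, the coefficient of $y^{d'}$ in $gy^d$ then lies in $p^{d'}\sum_l\binom dl\binom{r_c-l}{d'-l}\Z_p$. Counting multiples of each power of $p$ gives $\nu\binom dl\geq\Omega_l-\Omega_d$ and $\nu\binom{r_c-l}{d'-l}\geq\Omega_{d'}-\Omega_l$. Thus $\|H_{i_1i_2}(c)\|\geq(d_{i_1}+d_{i_2})/2$, as required.

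By \eqref{up}, the principal part of $\sB$ is that of $-\theta^-\sA(c)J$, and the principal part of $\sD$ is that of $-\theta^+(J-J\sB-\hat\sC(c)J)$. To pass from $\|\cdot\|$ back to $\val'$, each term must gain $(\nu(l)-e-1)_+$ for every $l$ in the span of $F$. There is nothing to gain for $l$ in the core, as we are not in Case (ii). There is also nothing to gain if $i'>N_c$, since then $d_{i'}<2L+2p<p^{e+2}$.

For the remaining $l$, the entry of $\sA$, $\sB$ or $\hat\sC$ in the term is obtained by reflecting one index of $F$ under $d\mapsto r_c-d$. If that entry is above the diagonal, its span contains $l$, which gives the gain. If it is below the diagonal, it carries the factor $h_X-(h_c-l)$; for $\hat\sC$ this is true of both summands. This factor has $\nu_{e+1}=\nu^{[e]}(l)$ and takes the value $l$ at $c$, which again gives the gain. So $\val'$ of each term is at least the sum of $\nu_{e+1}$ of its scalars and $\val'$ of its entry.

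\emph{Step 3: conclusion.} For $\sB$, \eqref{scal} gives $\val'\geq\frac12$. So the entries of $\sB$ and $\hat\sC$ that occur in the formula for $\sD$ contribute at least $0$, and at least $\frac12$ unless $j$ is within $\frac12$ of a centre. The principal part of $\sD$ therefore has $\val'\geq0$ if $z_c=j+\frac12$, and $\val'\geq\vartheta^+$ otherwise.

This suffices, except under the second alternative of \eqref{scal}. There every term has $\val'\geq0$, apart from an antidiagonal entry of $\theta^+J$. For that entry $h_c/2$ lies in the core. As we are not in Case (ii), (V2) gives $\delta^+>\frac12$. The induction is complete.
\end{proof}

\section{Elimination of JH Factors}
Let $k=h_c+1$ and $r=k-2>2v$. Fix a lattice $\Theta\subset\hat\Pi$. The group $I_1$ acts on the basis $y_d=(p^d\binom rd)^{1/2}y^d$ of $W_r$ by matrices that reduce to the identity. Indeed, the translation $y\mapsto y+1$ has entries $\bigl(p^{d-l}\binom dl\binom{r-l}{d-l}\bigr)^{1/2}$, and $wy_d=p^{r/2}y_{r-d}$. Put $u_d=\varphi(y_d)$, and scale $\varphi$ so that the $u_d$ lie in $\Theta$ and do not all reduce to $0$. Then $I$ acts on $\bar u_d\in\bar\Theta$ through $\chi_d$.

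For each $\sigma$ form the row vectors $f=(m_{d_i}u_{d_i})$ and $f'=(m_{r-d_i}wu_{d_i})$, where $i\leq N_c$. Let $j\leq c$ be admissible, and use subscripts $-$ and $+$ for the indices $i\leq n_j$ and $i>n_j$. With all matrices evaluated at $c$ and written in the basis $y_d$, \eqref{rel} becomes
\begin{equation}\label{pivot}
f'_-=f_-\,\alpha A^{-1}-f'_+\,\sC,\qquad f_+=f_-\,\sB+f'_+\,\alpha^{-1}S.
\end{equation}
In this basis an entry $F$ has valuation $\nu(F^\circ)+\frac12\sum(\nu(l)+\nu(h_c-l))$, summed over its span. Suppose $j=j(c)$; then $j\leq c$ by Lemma \ref{window}. Apply Proposition \ref{estimate} at points $x$ near $c$ with $e$ large, and let $x\to c$. We find that
\begin{equation}\label{small}
\alpha A^{-1},\ \sB,\ \sC\text{ and }\alpha^{-1}S\text{ are integral and reduce to }0,
\end{equation}
apart from the two exceptional entries of that proposition, which are integral.

\begin{thm}\label{vertex}
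Let $k=h_c+1$. If the minimizer $j=j(c)$ is unique and $j\leq c^+$, then $\bar V_{k,a_p}\cong R_j$.
\end{thm}
\begin{proof}
If $2v\geq k-2$, then $j=c^+\sim c$ by Lemmas \ref{dual} and \ref{window}, and Theorem \ref{blz} applies. Let $2v<k-2$, and write $h_j=(p+1)N+s$ with $0\leq s\leq p$. By \eqref{pivot} and \eqref{small} we have $\bar f'_-=0$ and $\bar f_+=0$, apart from the exceptional entries. We interpret this through \eqref{JH} and \S\ref{filt}.

\textbf{Case (i)} $2\leq s\leq p-1$.

For $d<N$, both possible factors of $\langle Kw\bar u_d\rangle$ are eliminated. For $d>N$, both possible factors of $\langle K\bar u_d\rangle$ are eliminated. So only $\bar u_N$ is non-zero. It generates $\sigma_1=V_{s-1}\otimes\det^N$, and $w\bar u_N$ generates $\sigma_2=V_{p-s}\otimes\det^{N+s-1}$. The vector $T\bar u_N=\sum_l\kappa_l^{-1}w\bar u_N$ lies in $\sigma_2$ and generates a quotient of $\sigma_1$, so it is zero. Hence $\pi(s-1,0,\omega^N)\subset\bar\Theta$, and $\bar V_{k,a_p}\cong R_j$.

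\textbf{Case (ii)} $s=1$ or $p$.

Here $j$ is admissible for every $\sigma$ except $\det^N$. The same elimination shows that some $\bar u_d$ or $w\bar u_d$ generates $\det^N$. So for every lattice $\Theta$ there is a non-zero map $\pi(0,\zeta,\omega^N)\to\bar\Theta$ for some $\zeta$. If $\zeta\neq0$, then $\pi(p-3,\zeta^{-1},\omega^{N+1})$ is a JH factor of $\bar\Theta$. A lattice whose reduction has this socle admits no such map. So $\zeta=0$, and $\bar V_{k,a_p}\cong R_j$.

\textbf{Case (iii)} $s=0$.

Only $\bar u_{N-1}$ and $\bar u_N$ survive. The vectors $u'=w\bar u_{N-1}$ and $\bar u_N$ lie in the space $\mathcal V$ of $I_1$-invariants of the $\sigma$-isotypic part of the $K$-socle, for $\sigma=V_{p-2}\otimes\det^N$. The socle of $\Ind\chi_{N-1}$ is $\sigma$, and it is generated by $\sum_l\kappa_l^{-1}\otimes1$. Hence $m_{N-1}w=\varepsilon\,m_NT$ on $\mathcal V$, for a constant $\varepsilon\neq0$ independent of $c$ and $a_p$. So \eqref{pivot} gives
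\begin{equation}\label{quad}
u'=-\varepsilon\bar\sC_{n+1,n}T\bar u_N,\qquad\bar u_N=\varepsilon\bar\sB_{n,n+1}Tu'.
\end{equation}
Thus $T$ has an eigenvalue $\zeta$ on $\mathcal V$ with $1+\varepsilon'\zeta^2=0$, where $\varepsilon'=\varepsilon^2\bar\sB_{n,n+1}\bar\sC_{n+1,n}$. It follows that $\bar V_{k,a_p}\cong(\mu_\zeta\oplus\mu_{\zeta^{-1}})\otimes\omega^N$.

For $\cJ=[n-1]\cup\{n+1\}$, the Desnanot--Jacobi identity gives
\[
\sB_{n,n+1}\sC_{n+1,n}=\tau_{\cJ\cJ}/\tau_n-\tau_{n+1}\tau_{n-1}/\tau_n^2.
\]
The last term is a unit times $s_{j+1}/s_j$, so it reduces to $0$. By \eqref{JJ}, $\varepsilon'$ depends only on $j$. To compute it, take $c=j$ and $v$ slightly below $r_j/2$. Then $j(c)=j$ by Lemma \ref{window}, and Theorem \ref{blz} gives $\zeta^2=-1$. So $\varepsilon'=1$, and the theorem follows.
\end{proof}

\begin{prop}\label{wall}
Let $k=h_c+1>2v+2$. Suppose that the minimizers at $c$ are $j,j+1,\dots,j'$, with $1\leq j'-j\leq3$. Then $\bar V_{k,a_p}\not\cong R_j$.
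\end{prop}
\begin{proof}
Slightly below $v$ the unique minimizer is $j$, and slightly above $v$ it is $j'$. So \eqref{small} holds at $j$, except that $\alpha^{-1}S$ is only integral. It holds at $j'$, except that $\alpha A^{-1}$ is only integral. Write $h_j=(p+1)N+s$ as before, and assume $\bar V_{k,a_p}\cong R_j$.

\textbf{Case (i)} $2\leq s\leq p-1$.

By \S\ref{LL}, $\bar u_d$ lies in $\sigma_1$ if $d\equiv N$, lies in $\sigma_2$ if $d\equiv r-N$, and is zero otherwise. The relations at $j$ kill $\bar u_d$ for $d<N$. Those for $\sigma_1$ at $j'$ kill it for $d>N$ with $d\equiv N$. Now take $\sigma_2$ at $j$, so that $d_{n+1}=N$. Only the first entry of $\bar f'_+$ can be non-zero, and $\bar f_{n+1}=0$. The entry $\alpha^{-1}S_{n+1,n+1}=\alpha^{-1}\tau_{n+1}/\tau_n$ is a unit. So \eqref{pivot} gives $\bar f'_+=0$ and then $\bar f_+=0$. All the $\bar u_d$ vanish, a contradiction.

\textbf{Case (ii)} $s=1$ or $p$.

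Here $j=z-\frac12$ or $j=z+\frac12$ for a centre $z=z_{c'}$. Take $x$ near $c$. In the first case one of $\nu(x-j)$, $\nu(x^+-j)$ is at least $\rho_{c'}(x)$, as in (V1), and this forces $q_{j+1}(x)=\rho_{c'}(x)$. So in both cases Lemma \ref{edge} gives $j'=z+\frac32$, which is admissible for every $\sigma$.

Write $\bar u_d=a_du+a'_dwu$, where $u$ spans $\det^N\subset\bar\Theta$. The relations at $j'$ kill $\bar u_d$ for $d>N$. Those for $V_{p-1}\otimes\det^N$ at $j$ give $a_d=0$ for $d<N$. They also give $a_N=0$ if $s=p$, and they make $a'_N$ a non-zero multiple of $a_N$ if $s=1$. The relations for $\det^N$ at $j'$ now make every $a'_d$ a multiple of $a_N$. If $s=1$, the multiplier for $a'_N$ is the reduction of a unit times $\alpha\tau_{n-1}/\tau_n$. By \eqref{ratio} this has valuation $v-\nu(s_j(c))>0$. So $a_N=0$ in both cases, and all the $\bar u_d$ vanish.

\textbf{Case (iii)} $s=0$.

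Here $j'=j+1$. The relations at $j$ and $j'$ again leave only $u',\bar u_N\in\mathcal V$. The second equation of \eqref{quad} acquires a term $\varepsilon''T\bar u_N$ with $\varepsilon''\neq0$, coming from the unit $\alpha^{-1}S_{n+1,n+1}$. So $T$ has an eigenvalue with $\zeta^2+1=\varepsilon''\zeta$. This is incompatible with $\zeta^2=-1$.
\end{proof}

\section{Main Results}
\begin{prop}\label{main}
Theorem \ref{C} holds. If moreover $v$ is non-critical, then \eqref{Ct} holds if and only if $t+1>v^*-\lambda(k)$.
\end{prop}
\begin{proof}
Let $k=h_c+1$ and $t'\geq t$, and let $\xi$ be generic in $c+p^{t'}\Z_p$. As $h_c\leq p^{t'+1}$, every node $c'<c$ in this disc has $c'^+\leq c$, and
\begin{equation}\label{local}
\gamma_\xi=\gamma_c^\flat+(t'+1)\sm_c\quad\text{on }[0,c+p^{t'+1}].
\end{equation}
By Lemma \ref{on}, $c$ and $c^+$ lie on $\cN_\xi$. We use Lemmas \ref{dual} and \ref{window}. If $2v<k-2$, then $c$ beats $c^+$ and all smaller integers. If $2v>k-2$, then $c^+\leq c+p^{t'}$, and $c^+$ beats $c$ and all integers of $(c^+,c+p^{t'+1}]$. One of the latter, $c+2p^{t'}$ or $c+3p^{t'}$, lies on $\cN_\xi$.

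In both cases the minimizers at $\xi$ lie in $[c,c^+]$. By symmetry they are the integers $c+i$, respectively $c^+-i$, where $i\in[0,h_c/2]$ minimizes
\begin{equation}\label{tilt}
\lambda_1+\dots+\lambda_i-i(v^*-t'-1).
\end{equation}
By \eqref{gen}, they are also the minimizers at every $x\equiv c-p^{t'}\bmod p^{t'+1}$. If they lie in $[c,c+p^{t'}]$, they are the minimizers at every $x\in\Z_p$ with $\nu(x-c)=t'$.

If $t+1>v^*-\lambda^-(k)$, then $i=0$ for every $t'\geq t$, and Theorem \ref{vertex} gives \eqref{Ct}. For the converse in Theorem \ref{C}, take $t'=v-\lambda_1-1\geq t$ and apply Proposition \ref{wall} to a large node congruent to $c-p^{t'}$ modulo $p^{t'+1}$.

Now let $v$ be non-critical, and suppose $t+1>v^*-\lambda(k)$. Then every vertex $i'\leq i$ of $\cP(k)$ has $c+i'\sim c$. To obtain \eqref{Ct} it remains to show that $i<p^{t'}$ when $2v<k-2$. By Lemma \ref{edge}, each edge of $\cN_\xi$ meeting $(c,c+i)$ has a centre $z_{c'}$, with $c'<c<c'^+$. So $c'$ is outside the disc, and the depth is at most $t'$. Lemma \ref{tile} gives $i<p^{t'}$.

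Suppose instead $t+1\leq v^*-\lambda(k)$. The edges of $\cP(k)$ of slope at most $v^*-t'-1$ give edges of $\cN_\xi$, except that the first may be part of a longer edge, in which case its slope is an integer. By Lemma \ref{edge}, those of non-integral slope have equivalent ends. So $\lambda(k)\in\Z$. Take $t'=\fl{v^*}-\lambda(k)-1\geq t$. Between the edge of slope $\lambda(k)$ and the minimizer $i$ of \eqref{tilt} all slopes are non-integral. Hence $c+i\not\sim c$, and \eqref{Ct} fails by Theorem \ref{vertex}.
\end{proof}

From now on $v>1$ is non-critical. Call a node $c$ \emph{early} if $j(c)>c^+$, \emph{late} if $j(c)<c$, and \emph{active} otherwise. By Lemma \ref{window}, $c$ is active exactly when $v$ lies in the window of $h_c+1$. All large nodes are late. Call a disc $\cB\subset\Z_p$ \emph{constant} if $R_{j(x)}$ is independent of $x\in\cB$. We write $p^{-t}$ for its radius and $c_1<c_2<\cdots$ for its nodes, and put $q=(p-1)p^t$. Thus $h_{c_1}\leq q$.

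\begin{lemma}\label{second}
If $\cB$ is constant, then $2v<r_{c_2}$. In particular only $c_1$ can be early.
\end{lemma}
\begin{proof}
Suppose $2v>r_{c_2}$. Let $i\geq2$ be minimal with $v<\frac23h_{c_i}$. Then $c_i,c_{i+1},c_{i+2}$ are not early. Also $r_{c_i}+2q<6v$: for $i=2$ use $q\leq r_{c_2}$, and for $i>2$ use $q<h_{c_i}-q\leq\frac32v$. Theorems \ref{blz} and \ref{vertex} give $j(c)\sim c$ for these three nodes. They are distinct modulo $p+1$, so they are not all equivalent.
\end{proof}

\begin{lemma}\label{none}
The disc $\cB$ has no active node if and only if $c_1$ is late, or $c_1$ is early and $c_2$ is late. In that case $\cB$ is constant.
\end{lemma}
\begin{proof}
If $c$ is early and $c'$ is late, Lemma \ref{window} gives
\[
h_{c'}/h_c>(p-1)^2/p-1>(p+1)/2.
\]
Since $h_{c_{i+1}}<2h_{c_i}$ for $i\geq2$, the stated condition is necessary.

Assume it, and let $c'$ be the first late node. The same inequality shows that $c'\neq z_{c_1}$, so $c'$ lies on $\cN_\xi$ for $\xi$ generic in $\cB$. By \eqref{gen}, a smaller integer beats $c'$ at $\xi$. Hence $j(\xi)<c'$. In the same way $j(\xi)>c_1^+$ if $c_1$ is early. Now \eqref{gen} gives $j(x)=j(\xi)$ for all $x\in\cB$, and no node is active.
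\end{proof}

\begin{prop}\label{log}
If $\cB$ is constant and contains an active node $c$, then $t\geq t_0(h_c+1)$.
\end{prop}
\begin{proof}
We first show that $\Z_p$ is not constant. If it were, Lemma \ref{second} and Theorems \ref{blz} and \ref{vertex} would give $j(c')\sim c'$ for $1\leq c'<v$. If $v<h_0$, then $j(0)\sim0\not\sim1$. If $v>3$, compare the nodes $1,2,3$. If $v>2$ and $h_0\leq2$, compare $1$ and $2$. In the remaining case $h_0=1$ and $v<2$, and \eqref{deg} gives $j(0)=2\not\sim1$. So $t\geq1$.

\textbf{Case (i)} $2v<r_{c_1}$ or $c_1^+\leq c_2$.

By Lemmas \ref{second} and \ref{none}, the first node $c'$ that is not early is active, and it is $c_1$ or $c_2$. If $2v<r_{c_1}$, then $c'=c_1$ and $h_{c_1}\leq p^{t+1}$. If $c_1^+\leq c_2$, then $h_{c_1}\leq p^t$ and $h_{c_2}\leq p^{t+1}$. So the claim holds for $c'$, and in the second situation for both $c_1$ and $c_2$. The proof of Proposition \ref{main}, applied to $c'$, shows that $j(x)<c'+p^t$ on $\cB$ if $2v<r_{c'}$, and that $j(x)\leq c_1^+\leq c_2$ otherwise. So there is no other active node.

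\textbf{Case (ii)} $r_{c_1}<2v<r_{c_2}$ and $c_2<c_1^+$.

We derive a contradiction. Let $\xi$ be generic in $\cB$. Formula \eqref{local} holds with $t'=t$ for both $c_1$ and $c_2$. By the symmetry about $z_{c_1}$ we have $j(\xi)\geq z_{c_1}$. Each integer of $(z_{c_2},c_2+p^{t+1}]$ is beaten by its reflection in $z_{c_2}$, and one of the last two lies on $\cN_\xi$ by Lemma \ref{on}. So $j(\xi)\leq z_{c_2}\leq c_1+p^{t+1}$. By \eqref{gen}, $j(\xi)=j(c_1-p^t)$ if $j(\xi)\leq c_1^+$, and $j(\xi)=j(c_1)$ otherwise.

We claim that every edge of $\cN_\xi$ inside $[c_2,c_1^+]$ has equivalent ends. We may assume that its slope is an integer. If it lies to the right of $j(\xi)$, then $c_1$ is active. If it lies to the left, then $c_2$ is active. The latter holds even when $c_2$ is off $\cN_\xi$, since $\nu(s_{c_2}(\xi))$ then exceeds the slope of the edge $[c_2-1,c_2+1]$ by only $\frac12$. For this active node, $j(\xi)$ is given by \eqref{tilt} with $t'=t$, and we have seen that it is attained in $\cB$. So the last paragraph of the proof of Proposition \ref{main} applies with this $t$, and it proves the claim.

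Hence all edges meeting $(c_2,c_1^+)$ have centres. Let $z=z_{c'}$ be the centre of one of maximal depth $\rho\leq t+1$, and put
\[
\partial=c_2+c_1^+-2z=p^t+(p+1)(c_1-c').
\]
Then $p^{\rho-1}\mid\partial$ and $\partial\equiv p^t\bmod(p+1)$, so $|\partial|\geq p^{\rho-1}$. If $\rho\geq3$, this contradicts Lemma \ref{tile}.

Edges of depth $1$ have length at most $3$, and no two of them are adjacent. So if $\rho=2$, we have one edge of depth $2$ with at most one edge of depth $1$ on each side. Since $c_2$ and $c_1^+$ are heavy, Lemma \ref{edge} gives $|\partial|\leq5<p$, a contradiction.

If $\rho=1$, we have a single edge, of type (B) or (C). As $q_{c_1^+}\geq t+2$ and $q_{c_2}\geq t+1$, either this edge is $[c_2,c_1^+]$, or $t=1$, $c_2=z$ and $c_1^+=z+1$. In the first case the claim gives $\partial=0$. In the second, $\partial=1\not\equiv p\bmod(p+1)$. Both are impossible.
\end{proof}

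\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $k=h_c+1$. By Theorems \ref{vertex} and \ref{blz}, $\bar V_{k,a_p}$ is $R_{j(c)}$ if $c$ is not early, and $R_c$ if $c$ is early. Since $j$ is locally constant and large nodes are late, $m(k,a_p)$ exists if and only if $\bar V_{k,a_p}\cong R_{j(c)}$. This is the stated criterion.

Assume that it exists. Large nodes are dense in $\Z_p$, and by Lemma \ref{second} no node beyond $c$ in a constant disc is early. So $m(k,a_p)-1$ is the least $t$ for which $c+p^t\Z_p$ is constant. Theorem \ref{A} now follows from Propositions \ref{main} and \ref{log}.

There are finitely many active nodes. There is at least one, by Lemma \ref{none} for $\Z_p$: the node $0$ is never late, and $1$ is not late because $v>1$. Let $c'$ be an active node with $t=\nu(c-c')$ maximal, and put $k_1=h_{c'}+1$. If $m(k_1,a_p)\leq t+1$, then $c$ and $c'$ lie in the same maximal constant disc, so the two constants agree. Otherwise $c+p^t\Z_p$ is not constant, while $c+p^{t+1}\Z_p$ is constant by Lemma \ref{none}. Then $m(k,a_p)=t+2$.
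\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Here $v$ is arbitrary again. We have $t_0(k)\leq1$, and the displayed condition says $t+1>v-\lambda_1$. Since $h\leq p^2$, the difference $\lambda_{i+1}-\lambda_i$ equals $1+\nu(i(h-i))$, diminished by $2$ if $h\equiv2i$ and by $1$ if $h\equiv2i\pm1\bmod(p+1)$. As $h\not\equiv2$, the first edge of $\cP(k)$ has slope $\lambda_1$ and satisfies the hypothesis of Theorem \ref{C}. Its length is $2$ if $h\equiv1$, at most $3$ if $h\equiv3$, and $1$ otherwise. So $\lambda(k)=\lambda_1$ unless $h\equiv3$, and Proposition \ref{main} applies.

Finally, take $(k,a_p)$ as in \eqref{GKb}, with the $b$ and $c$ used there. If $b\leq p-2$, the node of $k$ is $c$, and $v_0(k)\leq c$ by Lemma \ref{window}. If $b\geq p-1$, the node is $c+1$ and $h_0\leq2$. Then $0$ is a zero of $s_i$ only for $(h_0,i)=(2,1)$, so again $v_0(k)\leq c$, except for the excluded weight $k=p+2$. Hence $v>v_0(k)$.
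\end{proof}

\end{document}
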